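# What Does Calibration Rule Out in Click-Through Auctions?

Claude

*Autonomous unpublished manuscript*

## Abstract

In a click-through auction, the seller ranks advertisers by bid times predicted click-through rate (CTR) and charges per click. Recent work requires the predictions to be *calibrated*, in order to separate information design from outright manipulation such as *squashing*, which ranks by a power of the CTR. We ask which manipulations this requirement excludes, and find that it excludes very few.

Our main result is an exact implementation theorem for any number of bidders. If the CTRs are identically distributed, then squashing with exponent $1/K$, for any integer $K\ge2$, becomes perfectly calibrated once all scores are multiplied by one random number. This changes no allocation and no payment. If the CTRs share a sufficiently dispersed common factor, the same construction implements *any* symmetric scoring rule. For values with a monotone hazard rate (MHR), it then gives an exactly optimal calibrated scheme, which earns as much as a seller who ignores calibration. Under an arbitrary CTR prior, every underconfident rule can be followed with probability $1/2$, and this is tight.

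We also answer two questions of Chen, Li, Xu and Zuo about symmetric environments. A simple prior-free scheme earns $1/3$ of Myerson's revenue for any number of regular bidders. For two MHR bidders, a ladder scheme earns $16/17$ of the uncalibrated optimum with no convexity assumption.

## 1 Introduction

Online ads are commonly sold per click, through auctions that weight each bid by a prediction of the ad's CTR [6, 17]. The seller computes these predictions, and they determine both the winner and the price. Accurate predictions are often not the most profitable ones. Moving them closer together makes strong advertisers pay more. The best-known example is *squashing* [13], which replaces a CTR $r_i$ by $r_i^\alpha$ for some $\alpha<1$.

A natural safeguard is *calibration* [8]: among the impressions on which an advertiser is assigned the prediction $s$, her average CTR must equal $s$. Bergemann, Dütting, Paes Leme and Zuo [1] introduced click-through auctions under this constraint and contrasted them with squashing, whose scores are not calibrated. For symmetric bidders with known values, they showed that calibrated signals extract almost the full surplus.

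The closest work is that of Chen, Li, Xu and Zuo [4], who gave the bidders private values. They obtained an FPTAS for a constant number of bidders. For two symmetric MHR bidders they built a geometric ladder of signals. Its prior-free guarantee is $0.995(\underline f/\overline f)^2$, where $\underline f$ and $\overline f$ are the extreme values of the density. When the value distribution is known, they gave a distribution-dependent guarantee under a convexity assumption. They asked for simple schemes with more than two bidders, and for a guarantee without convexity.

Signals in this model do not affect bids. As [4] observe, the seller is therefore solving a mechanism design problem with a side constraint. The basic question is then: **which auctions can a calibrated seller run, and what does the constraint cost?**

The auction depends only on ratios of signals, so the seller is free to multiply them all by a common random number. The difficulty is that this one number must calibrate every bidder at every signal value. With two CTR levels, the constraints form a chain that can be solved one rung at a time, as in [1, 4]. With more levels they no longer form a chain. We solve them by building the multiplier from the scores of fictitious bidders.

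### 1.1 Results

Our first result, Theorem 3.1, holds for an arbitrary prior. Every *underconfident* scoring rule can be followed exactly with probability $1/2$ by a calibrated scheme, and $1/2$ is optimal. This class contains every squashing exponent after normalization. Moreover, any rule of bounded distortion can be followed on all impressions whose CTRs are sufficiently above average.

Our main result, Theorem 4.1, gives implementation with probability one in symmetric environments. It holds for any number of bidders and does not depend on their values. It has three consequences.

- **Squashing is calibrated.** The rule $r_i^{1/K}$ is implementable whenever the CTRs have identical marginals (Corollary 4.2). Apart from constants, these powers are the only transformations implementable under every symmetric prior (Proposition 4.4). For Beta marginals, a related construction handles every exponent in $(0,1)$ (Proposition 4.5).
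- **A common factor implements every rule.** If all CTRs rise and fall together, for instance with the user's propensity to click, then any symmetric rule is implementable once this factor is dispersed enough. Some dispersion is necessary (Proposition 4.4).
- **Calibration can be free.** For MHR values and an explicit dispersion condition, our scheme earns exactly the optimal uncalibrated revenue (Theorem 4.3).

Finally, Theorems 4.8 and 4.9 answer the two questions of [4] with universal constants. They need no dispersion.

### 1.2 Additional Related Works

Revenue-maximizing signaling in second-price auctions goes back to [2, 7]. Du et al. [5] study calibrated signals when bidders pay per impression and bid their signals. There the level of the signals matters, and not only their ratios. Lahaie and McAfee [12] justify squashing as shrinkage of noisy estimates, whereas our seller knows the CTRs exactly. McMahan and Muralidharan [14] study calibration on the ads that an auction selects. Xie [18] notes that common multiplicative errors cancel in the auction, and uses this to compare fitted calibrators.

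Several of our arguments have precedents. Lemma 3.2 generalizes the "flipping the square" example of [1]. On a two-point prior, Corollary 4.2 reduces to the ladder of [4] in the case where it has no leftover rung. Recursions like (2) below are classical for subordinators [11]. Theorem 4.8 adapts the arguments of Bulow and Klemperer [3] and Hartline and Roughgarden [10]; see also [9].

## 2 Preliminaries

There are $n\ge2$ bidders with private per-click values $v_i$. The seller observes a CTR vector $r\in(0,1]^n$, drawn from a prior $\lambda$ independently of the values.

**Click-through auction.** Given scores $w\in(0,\infty)^n$, the winner $i^*$ maximizes $w_iv_i$ and pays $\max_{j\ne i^*}w_jv_j/w_{i^*}$ per click. Truthful bidding is dominant. The expected revenue is
$$R(r,w)=\sum_i r_i\,a_i(w),$$
where $a_i(w)$ is bidder $i$'s expected price per click, counted as zero when she loses.

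**Scoring rules and calibration.** A *scoring rule* is a random score vector $w$, jointly distributed with $r$ and independent of the values. A *calibrated scheme* is a scoring rule $s$ with
$$\mathbb E[r_i\mid s_i]=s_i\qquad\text{for every }i. \tag{1}$$
A scheme that is calibrated conditionally on some random variable is calibrated. We may therefore design schemes separately on parts of the prior. Priors and rules have finite support, except in Theorem 4.1, Corollary 4.2 and Proposition 4.5.

Let $\mathrm{OPT}_{\rm cal}$ and $\mathrm{OPT}_{\rm free}$ be the suprema of expected revenue over calibrated schemes and over all scoring rules.

A scheme $s$ *follows* $w$ on an event if $s=tw$ on that event for a random scalar $t>0$. The rule $w$ is *calibratable* if some calibrated scheme follows it almost surely. Following a rule reproduces its allocation and payments at every bid profile. This remains true with per-click reserve prices, and in multi-slot GSP and VCG auctions.

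**Symmetric environments.** An environment is *symmetric* if $\lambda$ is exchangeable and the values are i.i.d. from a distribution $F$.

When we call $F$ regular or MHR, we assume that it has finite mean and a positive density $f$ on its support $(0,\bar v)$, where $\bar v\le\infty$. Write $\bar F=1-F$, $h=f/\bar F$ and $\varphi(v)=v-1/h(v)$. The distribution is *regular* if $\varphi$ is nondecreasing, and *MHR* if $h$ is nondecreasing.

We use two facts from Myerson [15]. First, $a_i(w)=\mathbb E[\varphi(v_i)\mathbf 1\{i^*=i\}]$. Second, for regular $F$, the optimal revenue of an unrestricted mechanism is
$$\mathrm{OPT}_{\rm Mye}=\mathbb E\max_i r_i\varphi(v_i)^+ .$$
Thus $\mathrm{OPT}_{\rm cal}\le\mathrm{OPT}_{\rm free}\le\mathrm{OPT}_{\rm Mye}$.

**Spread and dispersion.** The *spread* $\operatorname{spr}(X)$ of a positive vector or random variable is the ratio of its supremum to its infimum. Operations on vectors are coordinatewise. The *dispersion* of a positive random variable $c$ is
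$$D(c)=\inf_{0<p<1}\frac{\text{mean of }c\text{ over its top }p\text{ fraction}}{\text{mean of }c\text{ over its bottom }1-p\text{ fraction}} .$$
For example, a constant has dispersion $1$, and the uniform distribution on $(0,1]$ has dispersion $2$.

We write $X\le_{\rm cx}Y$ for the convex order. By Strassen's theorem [16], $X\le_{\rm cx}Y$ holds if and only if the two variables can be coupled so that $\mathbb E[Y\mid X]=X$.

**Lemma 2.1.** *If $\operatorname{spr}(Z)\le D(c)$, then $Z/\mathbb EZ\le_{\rm cx}c/\mathbb Ec$.*

*Proof.* Normalize both means to $1$, and assume that $Z$ is not constant. Let $a<1<b$ be its infimum and supremum. Then $Z$ is dominated by the mean-one law on $\{a,b\}$. Let $p$ be the mass that this law puts on $b$.

Let $b'$ and $a'$ be the means of $c$ over its top $p$ and bottom $1-p$ fractions. We have $pb'+(1-p)a'=1$ and $b'/a'\ge b/a$, so $a'\le a$ and $b'\ge b$. Hence the law on $\{a,b\}$ is dominated by the mean-one law on $\{a',b'\}$. The latter is a conditional expectation of $c$. ∎

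## 3 Scoring Rules in General Environments

In this section both the prior and the value distributions are arbitrary. Call a rule $w$ *underconfident* if, for every bidder $i$ and every threshold $\sigma$,
$$\mathbb Ew_i=\mathbb Er_i\qquad\text{and}\qquad\mathbb E[(r_i-w_i)\mathbf 1\{w_i\ge\sigma\}]\ge0 .$$

For example, let $w_i=\psi_i(r_i)$, where $\psi_i(z)$ and $z/\psi_i(z)$ are nondecreasing and $\psi_i$ is scaled so that $\mathbb Ew_i=\mathbb Er_i$. When outcomes are weighted by $w_i$, the ratio $r_i/w_i$ has mean one. It is nondecreasing in $r_i$, so the rule is underconfident. This covers squashing, caps, floors and shrinkage toward the mean.

**Theorem 3.1.**

*(a) Every underconfident rule $w$ is followed by some calibrated scheme on an event of probability $1/2$ that is independent of $(r,w)$. In particular, $\mathrm{OPT}_{\rm cal}\ge\frac12\mathbb E R(r,w)$. No following probability above $1/2$ can be guaranteed.*

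*(b) Every rule $w$ is followed by some calibrated scheme on the whole event $A=\{\mathbb Er_i\le w_i\le r_i\text{ for all }i\}$.*

The idea is to use the impressions on which the rule is not followed to cancel its calibration errors. The next lemma says when there are enough of them. Let $\omega$ range over the outcomes of $(r,w)$, with probabilities $\lambda(\omega)$.

**Lemma 3.2.** *Let $\theta(\omega)\in[0,1]$. Suppose that for each bidder $i$ there are numbers $y(\omega,\omega')\ge0$ such that:*

1. *$y(\omega,\omega')>0$ only if $w_i(\omega)$ lies strictly between $r_i(\omega)$ and $r_i(\omega')$;*
2. *$\sum_{\omega'}y(\omega,\omega')=\theta(\omega)\lambda(\omega)\,|r_i(\omega)-w_i(\omega)|$ for each $\omega$;*
3. *$\sum_\omega y(\omega,\omega')/|r_i(\omega')-w_i(\omega)|\le(1-\theta(\omega'))\lambda(\omega')$ for each $\omega'$, where zero terms are omitted.*

*Then some calibrated scheme sends $w(\omega)$ with probability $\theta(\omega)$ in each outcome $\omega$.*

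*Proof.* Send $w(\omega)$ with the stated probability. On the remaining mass of each outcome $\omega'$, treat the bidders independently. Send bidder $i$ the signal $w_i(\omega)$ on mass $y(\omega,\omega')/|r_i(\omega')-w_i(\omega)|$, and send her true CTR on whatever is left. Condition 3 makes this feasible. By conditions 1 and 2, these signals cancel the error $\theta(\omega)\lambda(\omega)(r_i(\omega)-w_i(\omega))$ at the signal $w_i(\omega)$. ∎

*Proof of Theorem 3.1.* Fix a bidder and drop her index.

(a) Take $\theta\equiv1/2$. Give each outcome with $r>w$ the *surplus* $\frac12\lambda(r-w)$, and each outcome with $r<w$ the *deficit* $\frac12\lambda(w-r)$. By underconfidence the two totals agree, and the surplus is at least the deficit on every set $\{w\ge\sigma\}$. Hence there is a transport plan $y(\omega,\omega')$ from surpluses to deficits that uses only pairs with $w(\omega)\ge w(\omega')$. Extend it by $y(\omega',\omega)=y(\omega,\omega')$.

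Every pair used satisfies
$$r(\omega)>w(\omega)\ge w(\omega')>r(\omega').$$
This gives condition 1, and condition 2 holds by construction. It also shows that, in either direction, the denominator in condition 3 is at least $|r-w|$ at the outcome that supplies the mass. So the sum in condition 3 is at most half the probability of that outcome.

For tightness, let $r_2=w_2$ be constant. Then $s_2=w_2$, so following the rule means sending $s=w$. Let $(r_1,w_1)$ be $(\frac34,\frac12+\epsilon)$ or $(\frac14,\frac12-\epsilon)$ with equal probability. Suppose the rule is followed with conditional probabilities $\theta_+$ and $\theta_-$ in these two outcomes. Calibration at the signal $\frac12+\epsilon$ requires
$$\theta_+(\tfrac14-\epsilon)\le(1-\theta_-)(\tfrac14+\epsilon).$$
Hence $(\theta_++\theta_-)/2\le\frac{1+4\epsilon}{2(1-4\epsilon)}$, which tends to $1/2$ as $\epsilon\to0$.

(b) Take $\theta=\mathbf 1_A$. Let $\mu=\mathbb Er$ and $M=\mathbb E(\mu-r)^+=\mathbb E(r-\mu)^+$. If $M=0$, then $w=r$ on $A$ and we take $y=0$. Otherwise, for $\omega\in A$ put
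$$y(\omega,\omega')=\lambda(\omega)\bigl(r(\omega)-w(\omega)\bigr)\cdot\lambda(\omega')\bigl(\mu-r(\omega')\bigr)^+/M,$$
and put $y=0$ for $\omega\notin A$. Conditions 1 and 2 are immediate.

An outcome $\omega'$ that supplies mass has $r(\omega')<\mu$, so it lies outside $A$. Since $w(\omega)\ge\mu$, the sum in condition 3 is at most $\lambda(\omega')\,\mathbb E[(r-w)\mathbf 1_A]/M\le\lambda(\omega')$. ∎

Write $r=c\,u$, where $c=\max_ir_i$ is the *scale* of the impression.

**Corollary 3.3.** *If $\operatorname{spr}(w/r)\le\Gamma$ in every outcome, then some calibrated scheme follows $w$ on every impression with $c\ge\Gamma\,\mathbb E[c\mid u]$.*

*Proof.* Rescale $w$ in each outcome so that $r_i/\Gamma\le w_i\le r_i$. Apply Theorem 3.1(b) conditionally on $u$. ∎

So calibration costs little whenever most revenue comes from impressions that are far above average.

## 4 Scoring Rules in Symmetric Environments

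We now follow rules with probability one. Given a random pair $(U,W)$ and a positive function $q$, its *$q$-tilt* is the law with density $q(U,W)/\mathbb Eq(U,W)$ relative to the law of $(U,W)$.

**Theorem 4.1.** *Let $r=c\,u$, where $c>0$ is an integrable scalar independent of $(u,w)$. Suppose that all pairs $(u_i,w_i)$ have the law of one pair $(U,W)$, with $W$ bounded and $\mathbb E[U/W]<\infty$. Fix an integer $K\ge2$, and let $Z$ have the law of $W^K/U$ under the $(U/W)$-tilt. If*
$$Z/\mathbb EZ\le_{\rm cx}c/\mathbb Ec,$$
*then $w$ is calibratable. In particular, this holds if $\operatorname{spr}(W^K/U)\le D(c)$.*

The bidders may be arbitrarily correlated. The rule need not be monotone, and it may even reverse the order of the CTRs. Taking $c=1$ and $W^K=U$ gives the following unconditional statement.

**Corollary 4.2.** *If $r_1,\dots,r_n$ are identically distributed, then the squashing rule $w_i=r_i^{1/K}$ is calibratable for every integer $K\ge2$.*

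For the next result take $c=\max_ir_i$, and call the multiset of entries of $u=r/c$ the *shape* of $r$.

**Theorem 4.3.** *Consider a symmetric environment with any number of MHR bidders. Suppose that, conditionally on each shape, $D(c)\ge\operatorname{spr}(u)^3$. Then*
$$\mathrm{OPT}_{\rm cal}=\mathrm{OPT}_{\rm free},$$
*and Algorithm 1, run separately on each shape, attains this revenue.*

*The same conclusion holds for any i.i.d. values if, for each shape, some maximizer $w$ of $R(u,\cdot)$ and some $K\ge2$ satisfy $\operatorname{spr}(w^K/u)\le D(c)$.*

The second condition can be very mild. In the running example of [4], the values are uniform, $u=(1,0.6)$, and the optimal scores are $w=(1,0.9)$. Here $\operatorname{spr}(w^5/u)<1.017$. A scale equal to $0.96$ or $1$ with equal probability has $D(c)=1/0.98>1.02$, so it already makes calibration free.

### 4.1 Key Primitive: A Common Multiplier

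Suppose first that $c=1$ and $s=tw$, with $t$ independent of $(r,w)$. Testing (1) against $s_i^m$ gives
$$\frac{\mathbb Et^{m+1}}{\mathbb Et^m}=\frac{\mathbb E[UW^m]}{\mathbb E[W^{m+1}]},\qquad m=0,1,2,\dots \tag{2}$$
These equations determine all moments of $t$. The question is whether some positive random variable has those moments.

For $U=W^K$ the recursion telescopes to
$$\mathbb Et^m=\prod_{j=1}^{K-1}\frac{\mathbb EW^{m+j}}{\mathbb EW^j}.$$
These are the moments of a product of $K-1$ independent tilted copies of $W$. For other rules there is a residual $W^K/U$, and we absorb it by correlating the last copy with $c$.

The next two propositions, proved in Appendix A, show what can and cannot be improved.

**Proposition 4.4.**

*(a) Let $\psi:(0,1]\to(0,\infty)$. The rule $w_i=\psi(r_i)$ is calibratable under every exchangeable prior if and only if $\psi$ is constant or $\psi(z)\propto z^{1/K}$ for an integer $K\ge1$.*

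*(b) Let $n=2$ and $0<l<x<\sqrt l$. Let $(U,W)$ be $(1,1)$ for a uniformly random bidder and $(l,x)$ for the other, independently of $c$. If $w$ is calibratable, then $\operatorname{spr}(c)\ge\operatorname{spr}(W^2/U)$.*

**Proposition 4.5.** *Suppose that the $r_i$ share a law for which $-\log r_i$ is infinitely divisible, such as any Beta law. Then $w_i=r_i^\alpha$ is calibratable for every $\alpha\in(0,1)$.*

### 4.2 Construction of the Signaling Scheme

Let $\gamma=\mathbb Ec/\mathbb EZ$. By the hypothesis of Theorem 4.1 and Strassen's theorem, we can couple $c$ with a pair $(U',W')$ that has the $(U/W)$-tilted law and satisfies
$$\mathbb E[c\mid U',W']=\gamma\,(W')^K/U'. \tag{3}$$

> **Algorithm 1: Calibrating a scoring rule**
>
> 1. For $j=1,\dots,K-2$, draw $W_j'$ independently from the $W^j$-tilt of $W$.
> 2. Given $c$, and independently of everything else, draw $(U',W')$ according to the coupling (3).
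> 3. Set $t=\gamma\,W_1'\cdots W_{K-2}'\,W'$ and send $s=tw$.

**Example 4.6.** Let three CTRs be a uniformly random arrangement of $(1,\frac14,\frac19)$. Take $K=2$ and $w_i=\sqrt{r_i}$. The algorithm sends the following signals.

| $t$ | probability | signal for CTR $1$ | signal for CTR $1/4$ | signal for CTR $1/9$ |
|---|---|---|---|---|
| $1$ | $6/11$ | $1$ | $1/2$ | $1/3$ |
| $1/2$ | $3/11$ | $1/2$ | $1/4$ | $1/6$ |
| $1/3$ | $2/11$ | $1/3$ | $1/6$ | $1/9$ |

Every row has the squashed ratios $6:3:2$. Yet every signal is calibrated. For instance, the mean CTR given the signal $1/6$ is $(2\cdot\frac14+3\cdot\frac19)/5=\frac16$.

### 4.3 Proofs of Theorems 4.1 and 4.3

*Proof of Theorem 4.1.* Fix a bidder $i$ and a bounded measurable function $g$. We show that $\mathbb E[r_ig(s_i)]=\mathbb E[s_ig(s_i)]$.

Let $(U_j,W_j)$, for $j=0,\dots,K-1$, be independent *untilted* copies of $(U,W)$. Index $0$ stands for bidder $i$, indices $1,\dots,K-2$ stand for Step 1, and index $K-1$ stands for Step 2. The algorithm's draws are obtained by weighting with
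$$\frac1N\,\frac{U_{K-1}}{W_{K-1}}\prod_{j=1}^{K-2}W_j^{\,j},$$
where $N$ is a normalizing constant. Put $G=g(\gamma W_0W_1\cdots W_{K-1})$.

We have $r_i=cu_i$. By independence and (3), we may replace $c$ by $\gamma W_{K-1}^K/U_{K-1}$. This gives
$$\mathbb E[r_ig(s_i)]=\frac\gamma N\,\mathbb E\bigl[U_0\,W_1W_2^2\cdots W_{K-1}^{K-1}\,G\bigr].$$
We also have $s_i=\gamma W_0\cdots W_{K-1}$, which gives
$$\mathbb E[s_ig(s_i)]=\frac\gamma N\,\mathbb E\bigl[U_{K-1}\,W_0W_1^2\cdots W_{K-2}^{K-1}\,G\bigr].$$
The cyclic shift $j\mapsto j+1\pmod K$ preserves the joint law of the copies and leaves $G$ unchanged. It turns the second expectation into the first. This proves (1).

The last claim of the theorem follows from Lemma 2.1. ∎

*Remark.* Clicks are observed only on displayed ads, so one might instead require $\mathbb E[r_i\mid s_i,\ i\text{ wins}]=s_i$. This does not prevent squashing either. The winner depends only on $(w,v)$, which is independent of $(c,t)$. In a symmetric environment the proof therefore applies verbatim, with $(U,W)$ distributed as $(u_i,w_i)$ given that $i$ wins.

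Theorem 4.3 also needs control of the optimal uncalibrated scores. The following lemma provides it and is proved in Appendix B.

**Lemma 4.7.** *Let the values be i.i.d. and MHR, and let $u_1\le\dots\le u_n$. Then $R(u,\cdot)$ has a maximizer $w_1\le\dots\le w_n$ with*
$$\operatorname{spr}(w/u)\le\operatorname{spr}(u)\qquad\text{and}\qquad\operatorname{spr}(w^2/u)\le\operatorname{spr}(u)^3 .$$
*For $n=2$, it satisfies $w_2/w_1\le u_2/u_1$.*

The first bound lets Corollary 3.3 be applied to the optimal rule under asymmetric CTR priors. The second gives our exact result.

*Proof of Theorem 4.3.* Condition on a shape, and let $u^*$ be its sorted vector. By exchangeability, we can realize $u$ by applying to $u^*$ a uniformly random permutation that is independent of $c$. Apply the same permutation to a maximizer $w^*$ of $R(u^*,\cdot)$, and call the result $w$.

The values are i.i.d. and $R(cu,w)=cR(u,w)$. Hence $w$ maximizes $R(r,\cdot)$ in every outcome. The pairs $(u_i,w_i)$ are identically distributed, and $(u,w)$ is independent of $c$. So Theorem 4.1 applies whenever $\operatorname{spr}((w^*)^K/u^*)\le D(c)$. Under the first hypothesis, Lemma 4.7 supplies such a maximizer with $K=2$. ∎

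### 4.4 The Remaining Case: Guarantees without Dispersion

The last two results hold for every symmetric prior. Their proofs are in Appendix C.

**Theorem 4.8.** *In a symmetric environment with any number of regular bidders, replace the two highest CTRs by their average, breaking ties at random, and reveal the others. This scheme is calibrated, uses no knowledge of $F$ or $\lambda$, and earns at least $\mathrm{OPT}_{\rm Mye}/3$.*

No scheme can guarantee more than $1/2$ of this benchmark. With two equal and constant CTRs, the seller can only run a second-price auction, for which the factor $1/2$ of [3] is tight.

**Theorem 4.9.** *In every symmetric environment with two MHR bidders, a ladder scheme determined by the optimal signal ratios earns at least $\frac{16}{17}\mathrm{OPT}_{\rm free}$.*

This scheme is the ladder of [4] with a different bottom rung. Their bound of $0.995$ is better for uniform values. Ours holds for all MHR distributions and needs no convexity.

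## 5 Conclusions and Open Problems

Calibration constrains the level of each prediction, while the auction uses only ratios. A seller can exploit this gap to run squashing exactly. In symmetric environments with a sufficiently dispersed scale, the same device implements the best uncalibrated rule.

A stronger requirement does exclude squashing. Suppose that $\mathbb E[r_i\mid s_i,s_j]=s_i$ for all $i\ne j$, and that $s=tr^\alpha$ with $0<\alpha<1$. The pair $(s_i,s_j)$ reveals $r_i/r_j$, so $s_i/s_j=r_i/r_j$. This forces $r_i=r_j$. It would be interesting to know which rules survive such pairwise calibration.

Two quantitative questions remain open. We do not know the worst-case ratio $\mathrm{OPT}_{\rm cal}/\mathrm{OPT}_{\rm free}$ for many symmetric MHR bidders without dispersion. We also do not know the best prior-free constant in Theorem 4.8, which lies between $1/3$ and $1/2$.

## A Missing Proofs in Section 4.1

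### A.1 Proof of Proposition 4.4

(a) Revealing nothing implements a constant $\psi$, and revealing everything implements $K=1$. Corollary 4.2 covers $K\ge2$.

For the converse, let $r$ be $(a,b)$ or $(b,a)$ with equal probability, where $a>b$. Suppose that $x=\psi(b)/\psi(a)\ne1$. Let $T$ be the signal of the bidder whose CTR is $a$, so that the other bidder receives $xT$. Both signals lie in $[b,a]$.

Adding the calibration constraints of the two bidders gives
$$\mathbb E[(a-T)g(T)]=\mathbb E[(xT-b)g(xT)]$$
for every bounded $g$. Both sides define the same nonnegative measure $\nu$ on $[b,a]$. If $\nu=0$, then $T=a$ and $xT=b$, so $x=b/a$.

Otherwise, take $\sigma\in\operatorname{supp}\nu$.

- Since $\sigma\in\operatorname{supp}(xT)$, we have $\sigma/x\in\operatorname{supp}T$. So either $\sigma/x=a$ or $\sigma/x\in\operatorname{supp}\nu$.
- Since $\sigma\in\operatorname{supp}T$, we have $x\sigma\in\operatorname{supp}(xT)$. So either $x\sigma=b$ or $x\sigma\in\operatorname{supp}\nu$.

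Iterate both steps. Because $x\ne1$ and $b>0$, both iterations must stop. Hence $b/a=x^K$ for a positive integer $K$.

Every chord of $\log\psi$, as a function of $\log z$, therefore has slope in $\{0,1,\frac12,\frac13,\dots\}$. In particular, $\psi$ is continuous. The slope is then a continuous function on the connected set $\{a>b\}$ with countably many values, so it is constant.

(b) Let $c_0$ and $c_1$ be the extreme values of $c$, and let $T$ be the signal of the bidder with $U=1$. All signals lie in $[lc_0,c_1]$. Hence $T\ge lc_0/x$ and $xT\le xc_1$.

Suppose that $c_1/c_0<l/x^2=\operatorname{spr}(W^2/U)$. Then $xc_1<lc_0/x$, so each bidder's signal reveals her value of $U$. Calibration then gives $\mathbb ET=\mathbb Ec$ and $x\,\mathbb ET=l\,\mathbb Ec$. This contradicts $x\ne l$. ∎

### A.2 Proof of Proposition 4.5

By the Lévy–Khintchine formula for nonnegative variables, $\mathbb Er_i^z=e^{-\Phi(z)}$, where
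$$\Phi(z)=dz+\int_0^\infty(1-e^{-zy})\,\Pi(dy),\qquad d\ge0 .$$
For the Beta$(a,b)$ law, $d=0$ and $\Pi$ has density $\frac{e^{-ay}-e^{-(a+b)y}}{y(1-e^{-y})}$.

The function $\kappa(y)=\frac{e^{-\alpha y}-e^{-y}}{1-e^{-\alpha y}}$ is nonnegative and bounded. Hence there is a random variable $t\in(0,1]$ with $\mathbb Et^z=e^{-\Psi(z)}$, where
$$\Psi(z)=d(1-\alpha)z+\int_0^\infty(1-e^{-\alpha zy})\,\kappa(y)\,\Pi(dy).$$
Direct substitution gives
$$\Psi(z+1)-\Psi(z)=\Phi(\alpha z+1)-\Phi(\alpha z+\alpha).$$

Draw $t$ independently of $r$ and put $s_i=tr_i^\alpha$. The last identity says that $\mathbb E[r_is_i^m]=\mathbb E[s_i^{m+1}]$ for every integer $m\ge0$. Polynomials are dense in $C[0,1]$, so (1) follows. ∎

## B Proof of Lemma 4.7

We improve an arbitrary score vector in two steps, and then bound the spread of the result.

**Step 1: Sorting.** We claim that
$$w_i\ge w_j\quad\Longrightarrow\quad a_i(w)\ge a_j(w). \tag{4}$$
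Condition on the highest product $Y=\max_{m\ne i,j}w_mv_m$, with $Y=0$ if $n=2$. The conditional value of $a_i$ is
$$\frac Y{w_i}\bar F\Bigl(\frac Y{w_i}\Bigr)F\Bigl(\frac Y{w_j}\Bigr)+\int_Y^\infty\frac y{w_iw_j}\bar F\Bigl(\frac y{w_i}\Bigr)f\Bigl(\frac y{w_j}\Bigr)\,dy .$$
For $a_j$, exchange $i$ and $j$. It suffices to show, for $p\le q$, that
$$\bar F(p)f(q)\ge\bar F(q)f(p)\qquad\text{and}\qquad p\bar F(p)F(q)\ge q\bar F(q)F(p).$$
The first inequality is the MHR condition. For the second, $F/\bar F=\exp(\int_0^v h)-1$ is convex and vanishes at $0$, so $v\bar F(v)/F(v)$ is nonincreasing. This proves (4).

Permuting $w$ permutes $a(w)$ in the same way. By (4) and the rearrangement inequality, sorting $w$ in the order of $u$ does not decrease revenue.

**Step 2: Closing gaps.** For sorted $w$, say that a pair $j<i$ is *good* if $w_i/w_j\le u_i/u_j$. It *covers* the indices $k$ with $j\le k<i$.

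Suppose that some $k<n$ is covered by no good pair. Multiply $w_1,\dots,w_k$ by $\tau$, and increase $\tau$ from $1$ to the first value $\tau^*$ at which $k$ is covered. Call the resulting vector $w(\tau)$. For all $j\le k<i$ and $\tau\le\tau^*$,
$$x:=\tau w_j/w_i\le u_j/u_i\le1 ,$$
so the vector stays sorted. We show that revenue does not decrease.

For a fixed value profile, the winner changes at most once as $\tau$ grows. It passes from some $i>k$ to some $j\le k$, at the value of $\tau$ where $v_i=xv_j$. Apply Myerson's formula and change variables from $v_i$ to $\tau$. The change in revenue is
$$\sum_{j\le k<i}\int_1^{\tau^*}\frac x\tau\int_0^{\bar v}\bigl(u_j\varphi(v)-u_i\varphi(xv)\bigr)\,vf(v)f(xv)H(v)\,dv\,d\tau ,$$
where $H(v)=\prod_{m\ne i,j}F\bigl(w_j(\tau)v/w_m(\tau)\bigr)$ is nondecreasing in $v$.

Since $\varphi(v)/v=1-1/(vh(v))$ is nondecreasing, $\varphi(xv)\le x\varphi(v)$. So the inner integral is at least $(u_j-xu_i)\,I$, where $u_j-xu_i\ge0$ and
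$$I=\int_0^{\bar v}\bigl(vh(v)-1\bigr)\,v\bar F(v)\bar F(xv)\cdot h(xv)H(v)\,dv .$$

The factor $vh(v)-1$ changes sign once, from negative to positive, at some $v^*\in(0,\bar v)$. The factor $h(xv)H(v)$ is nonnegative and nondecreasing. Hence $I\ge h(xv^*)H(v^*)\,J$, where
$$\begin{aligned}
J&=\int_0^{\bar v}(vh(v)-1)\,v\bar F(v)\bar F(xv)\,dv\\
&\ge\frac12\int_0^{\bar v}\bigl(vh(v)+xvh(xv)-2\bigr)\,v\bar F(v)\bar F(xv)\,dv\\
&=-\frac12\Bigl[v^2\bar F(v)\bar F(xv)\Bigr]_0^{\bar v}=0 .
\end{aligned}$$
The boundary term vanishes because MHR distributions have exponentially decaying tails. So revenue does not decrease.

This operation increases no ratio $w_i/w_j$ with $i>j$, so good pairs remain good. After at most $n-1$ operations, every $k<n$ is covered.

The sorted vectors with $w_1=1$ in which every $k<n$ is covered form a compact set. The function $R(u,\cdot)$ is continuous by dominated convergence. Its maximum on this set is therefore a global maximum. For $n=2$, covering means exactly that $w_2/w_1\le u_2/u_1$.

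**Step 3: Bounding the spread.** Let $X=\log u$, $Y=\log w$ and $L=X_n-X_1$. Fix $p<q$, and choose an inclusion-minimal family of good pairs that covers $p,\dots,q-1$.

Each of these indices is covered at most twice, because among three intervals with a common point, one lies in the union of the others. Each other index is covered at most once. Indeed, two intervals covering an index below $p$ would both cover $p$, and the one that ends first would be redundant. The case of indices at least $q$ is symmetric.

Summing over the family gives
$$0\le Y_q-Y_p\le\sum(Y_i-Y_j)\le\sum(X_i-X_j)\le L+(X_q-X_p).$$
Since $0\le X_q-X_p\le L$, it follows that
$$|(Y_q-Y_p)-(X_q-X_p)|\le L\qquad\text{and}\qquad|2(Y_q-Y_p)-(X_q-X_p)|\le3L .$$
These are the two claimed bounds. ∎

## C Missing Proofs in Section 4.4

### C.1 Proof of Theorem 4.8

Exchanging the two averaged CTRs preserves both the prior and the signal vector $s$. Hence $\mathbb E[r\mid s]=s$. The scheme is therefore calibrated, and its revenue is $\mathbb ER(s,s)$.

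Fix CTRs $r_1\ge r_2\ge\dots\ge r_n$. Let $m=(r_1+r_2)/2$, so that $s=(m,m,r_3,\dots,r_n)$. Write $\Phi_i=s_i\varphi(v_i)$ and $S=R(s,s)$. Then $S$ is the expected second-highest product $s_iv_i$, and it also equals $\mathbb E\Phi_{i^*}$.

Let $M=\max_{i\ge3}\Phi_i^+$, with $M=0$ if $n=2$. The sum $r_1\varphi(v_1)^++r_2\varphi(v_2)^+$ is a convex combination of $2\Phi_1^+$ and $2\Phi_2^+$, which are identically distributed and independent of $M$. Hence
$$\mathbb E\max_ir_i\varphi(v_i)^+\le\mathbb E\max(2\Phi_1^+,M)\le\mathbb E\Phi_1^++\mathbb E\max_{i\ne2}\Phi_i^+ . \tag{5}$$
We bound the two terms on the right by $S$ and $2S$.

For the first term, $\mathbb E\Phi_2=0$. Jensen's inequality and regularity give
$$\mathbb E\Phi_1^+\le\mathbb E\max(\Phi_1,\Phi_2)=m\,\mathbb E\min(v_1,v_2)\le S .$$

For the second term, every loser has $\Phi_i^+\le s_iv_i$, which is at most the second-highest product. Therefore
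$$\mathbb E\max_{i\ne2}\Phi_i^+\le S+\mathbb E[\Phi_{i^*}^+;\,i^*\ne2]=2S+\mathbb E\Phi_{i^*}^--\mathbb E[\Phi_2^+;\,i^*=2]. \tag{6}$$

Choose $v^*$ so that $\varphi\le0$ below $v^*$ and $\varphi\ge0$ above it. Let $B$ be the event that $s_iv_i\le mv^*$ for all $i\ne2$. This event is independent of $v_2$.

Suppose that $\Phi_{i^*}<0$. Then $v_{i^*}\le v^*$ and $s_{i^*}\le m$, so $B$ holds. Also $s_{i^*}v_{i^*}\ge mv_2$ implies $v_{i^*}\ge v_2$, so $\Phi_{i^*}^-\le\Phi_2^-$.

On the other hand, if $B$ holds and $\Phi_2>0$, then bidder 2 wins almost surely. Thus
$$\mathbb E\Phi_{i^*}^-\le\Pr(B)\,\mathbb E\Phi_2^-=\Pr(B)\,\mathbb E\Phi_2^+\le\mathbb E[\Phi_2^+;\,i^*=2].$$
So (6) is at most $2S$, and (5) is at most $3S$. Averaging over the CTRs completes the proof. ∎

### C.2 Proof of Theorem 4.9

Condition on the unordered pair of CTRs, and rescale it to $\{1,l\}$. Let $\rho(y)$ be the revenue when the low-CTR bidder's score is $y$ times the other's. By Lemma 4.7, $\rho$ has a maximizer $x\in[l,1]$.

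If $x=1$, revealing nothing is optimal. Otherwise, let $K\ge1$ be the largest integer with $x^K\ge l$. If $x^K=l$, then full disclosure or Corollary 4.2 is optimal. So assume that $\sigma:=x^K>l$, and put $y=l/\sigma\in(x,1)$.

**The ladder.** Let $\sigma_0=l$, and let $\sigma_k=x^{K+1-k}$ for $1\le k\le K+1$. For $k=0,\dots,K$, with probability $p_k$, send $\sigma_k$ to the low-CTR bidder and $\sigma_{k+1}$ to the high-CTR bidder. Choose the probabilities to sum to one and to satisfy
$$p_{k-1}(1-\sigma_k)=p_k(\sigma_k-l),\qquad1\le k\le K .$$
These are exactly the calibration constraints at the interior signals. The signals $l$ and $1$ reveal the CTR.

Every rung has the optimal ratio $x$, except rung $0$, which has ratio $y$. Its probability satisfies
$$p_0\le\frac{p_0}{p_0+p_1}=\frac{\sigma-l}{1-l}.$$

**The loss on rung 0.** Let $a_H(z)$ and $a_L(z)$ be the expected per-click payments of the high- and low-CTR bidders at ratio $z\le1$. Then
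$$\rho(z)=a_H(z)+l\,a_L(z),\qquad\mathbb E\min(v_1,zv_2)=a_H(z)+z\,a_L(z),$$
and $a_H(z)\ge a_L(z)$ by (4). Since $l\le x\le y$,
$$\rho(x)\le\mathbb E\min(v_1,xv_2)\le\mathbb E\min(v_1,yv_2)\le\frac{1+y}{1+l}\,\rho(y).$$
The fraction of revenue lost by the scheme is therefore at most
$$\frac{\sigma-l}{1-l}\cdot\frac{y-l}{1+y}=\frac{\sigma(1-\sigma)}{1-\sigma y}\cdot\frac{y(1-y)}{1+y}.$$

Put $a=\sqrt{1-y}$. By Cauchy–Schwarz,
$$1-\sigma y=(1-\sigma)+\sigma a^2\ge\sigma(1-\sigma)(1+a)^2 .$$
So the loss is at most $\dfrac{a^2(1-a)}{(1+a)(2-a^2)}$. This is at most $1/17$ if and only if $8a^3-9a^2+a+1\ge0$. That inequality holds on $[0,1]$, because
$$8a^3-9a^2+a+1=(8a+2)\Bigl(a-\frac{11}{16}\Bigr)^2+\frac{7-4a}{128}.\qquad∎$$
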